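# Critical Thickness for Incoherent Films of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cermelli, Gurtin and Leoni showed that a flat, isotropic, two-dimensional film on a rigid substrate has a critical thickness for incoherency exactly when the convexified interfacial energy has a corner at zero. We prove a three-dimensional form of this result for anisotropic films and islands of arbitrary profile, on a substrate that is rigid or stiffer than the film. Our threshold does not depend on the profile, is optimal up to a constant factor, and fails if overhangs are allowed. For interfacial energies of at least quadratic growth, we also obtain a profile-independent threshold in nonconvex finite elasticity.

## I. Introduction

A film whose lattice does not fit its substrate stores elastic energy, which it can release by slipping along the interface. Leo & Hu [1] modelled the price of slip by a function $f$ of the relative strain of the two crystals. For a flat isotropic layer in plane strain on a rigid substrate, Cermelli, Gurtin & Leoni [2] proved that thin layers stay coherent precisely when the convex envelope $f^{**}$ has a corner at zero.

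Their argument uses the homogeneity of the equilibrium state. Real films develop grooves, cracks and islands, near which the stress is unbounded, so one might expect a suitable profile to trigger slip at any thickness. We show that no profile does.

A critical lateral size has long been predicted on physical grounds (cf. [3]). Rigorous work on models with individual dislocations treats energy scaling, periodicity and two-dimensional films [4], while three-dimensional films of general profile have been studied with coherency assumed [5]. We know of no earlier coherency threshold that is uniform in the profile.

We use coordinates $(x,y)\in\mathbb R^d\times\mathbb R$, with $d=1$ or $2$, and write $\mathbf j$ for the vertical unit vector. The *profile* is any lower semicontinuous $H:\mathbb R^d\to[0,h]$, so cusps, vertical cracks and surfaces of infinite area are allowed. The film, the substrate, the whole body and the base are
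$$\Omega=\{0<y<H(x)\},\quad S=\{y<0\},\quad D=\{y<H(x)\},\quad \omega=\{H>0\}.$$
For a *continuous film*, $\omega=\mathbb R^d$, $H$ has period $L$ in each coordinate, and energies and $|\omega|$ refer to one period cell. For an *island*, $\omega$ is a bounded connected Lipschitz domain. The size of the film is measured by
$$\ell=\min\{h,\operatorname{diam}\omega\}.$$

The elastic energy densities $w(\epsilon)=\frac12\mathbb C\epsilon:\epsilon$ of the film and $w_s(\epsilon)=\frac12\mathbb C_s\epsilon:\epsilon$ of the substrate are positive definite on symmetric matrices. The substrate is either *rigid*, so that $u=0$ in $S$ and we may formally put $w_s=2w$, or *stiffer than the film*, meaning that $w_s-w$ is positive definite. Germanium on silicon is an example of the second case. The mismatch strain $\epsilon_0\ne0$ is a constant symmetric matrix with $\epsilon_0\mathbf j=0$.

Displacements are fields $u\in H^1_{\rm loc}(\Omega\cup S)$ whose strain $\epsilon(u)=\operatorname{sym}\nabla u$ is square integrable. For a continuous film, $u$ is periodic in $S$, and $u-Ax$ is periodic in $\Omega$ for some $d\times d$ matrix $A$. Korn's inequality may fail in $\Omega$, but it holds in every box contained in $\Omega$ or $S$, so $u$ has traces $u^\pm$ on $\omega$. We require the *slip* $g=u^+-u^-$ to be horizontal and in $W^{1,1}(\omega)$, and call $u$ *coherent* if $g=0$.

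The *incoherency strain* is $\gamma=\nabla g$, with symmetric part $\gamma^s$. The interfacial energy $f(\gamma)\ge0$ is continuous and even, with $f(0)=0$. The total energy is
$$J(u)=I(u)+\int_\omega f(\gamma),\qquad I(u)=\int_\Omega w(\epsilon(u)-\epsilon_0)+\int_S w_s(\epsilon(u)).$$

Positive constants $c,C,K$ depend only on the bulk energy densities and, for an island, on the base up to dilation. They never depend otherwise on $H$, nor on $h$, $L$, $\epsilon_0$ or $f$.

## II. Critical thickness and corners of the convexified energy

By Korn's inequality on boxes and the connectedness of $D$, the strains of coherent fields form a closed subspace of $L^2$. Hence $I$ has a minimizer $u_c$ among coherent fields. Let $\sigma$ be its stress, and put
$$P(v)=\int_{\Omega\cup S}\sigma:\epsilon(v).$$
Then
$$P(v)=0\quad\text{for every coherent }v,\tag{2.1}$$
and for every displacement $v$,
$$I(u_c+v)=I(u_c)+P(v)+\int_\Omega w(\epsilon(v))+\int_Sw_s(\epsilon(v)).\tag{2.2}$$
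For a continuous film, summing over translates shows that (2.1) also holds for coherent fields of bounded support, with the integral taken over all of $D$.

The interfacial energy enters through two slopes,
$$m=\inf_{\gamma^s\ne0}\frac{f(\gamma)}{|\gamma^s|}\quad\le\quad M=\sup_{|a|=1}\ \inf_{s>0}\frac{f(s\,a\otimes a)}{s}.$$
Thus $m$ is the largest number with $f^{**}(\gamma)\ge m|\gamma^s|$.

We call $f$ *radial* if it equals $\varphi(|\gamma|)$, $\varphi(|\gamma^s|)$ or $\varphi(|\gamma|_*)$, where $\varphi$ is even and $|\gamma|_*$ is the sum of the singular values. In that case $m=M=(\varphi^{**})'(0+)$. When $d=1$, every $f$ is radial.

**• Theorem 1.**

*(a) Every displacement satisfies*
$$|P(u)|\le K\ell|\epsilon_0|\int_\omega|\gamma^s|,\tag{2.3}$$
*and consequently*
$$J(u)-J(u_c)\ge c\,\|\epsilon(u-u_c)\|_{L^2}^2+(m-K\ell|\epsilon_0|)\int_\omega|\gamma^s|.\tag{2.4}$$
*If $K\ell|\epsilon_0|<m$, then $u_c$ minimizes $J$, uniquely up to infinitesimal rigid motions of the two bodies, and $\gamma^s\to0$ in $L^1$ along every minimizing sequence.*

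*(b) One always has $I(u_c)>0$, and $u_c$ does not minimize $J$ if*
$$2I(u_c)>\sqrt d\,M|\epsilon_0||\omega|.\tag{2.5}$$
*Suppose that $\Omega$ contains disjoint cubes of side at least $\alpha\ell$ which stand on the substrate and cover a fraction $\alpha$ of the base. Then (2.5) holds whenever $\ell|\epsilon_0|>CM/\alpha^2$.*

For radial energies the dichotomy of [2] therefore holds for every shape. If $\varphi^{**}$ is differentiable at zero, no film is coherent at equilibrium. Otherwise all films with $\ell<m/(K|\epsilon_0|)$ are, and (b) shows that this bound has the right order.

Inequality (2.4) follows at once from (2.1)–(2.3). We prove (2.3) in Sections III and IV, and part (b) in Section V.

## III. Stress in the coherent state

We show that the coherent stress is of order $|\epsilon_0|$ in mean square, both over columns of width $h$ and over arbitrarily thin layers along the interface. Write $\epsilon=\epsilon(u_c)$ and, for $a\in\mathbb R^d$,
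$$Z_r=\{|x-a|_\infty<r,\ y>-r\},\qquad \mathcal E(r)=\int_{D\cap Z_r}|\epsilon|^2 .$$

**• A cutoff that needs no Korn inequality.** The strain of a product $\theta u$ contains $u$, which is not controlled by $\epsilon(u)$ in a rough film. A correction removes this term. In $\Omega$, set
$$u_n=u\cdot\mathbf j,\qquad \chi(x,y)=\int_0^yu_n(x,s)\,ds,\qquad T_\theta u=\theta u+\chi\nabla\theta ,$$
where $\theta(x,y)$ is smooth. By lower semicontinuity, each point of $\Omega$ lies in a box that stands on the substrate and is contained in $\Omega$. Both $u$ and $\chi$ are $H^1$ on such a box.

The trace of $T_\theta u$ is $\theta u^+$, and
$$\epsilon(T_\theta u)=\theta\,\epsilon(u)+\nabla\theta\odot(u+\nabla\chi)+\chi\nabla^2\theta,\tag{3.1}$$
where $\odot$ is the symmetrized tensor product. Since $\partial_y(u+\nabla\chi)=2\epsilon(u)\mathbf j$, we have
$$u+\nabla\chi=u^++u_n^+\mathbf j+2\int_0^y\epsilon(u)\mathbf j\,ds,\qquad u_n=u_n^++\int_0^y\mathbf j\cdot\epsilon(u)\mathbf j\,ds.\tag{3.2}$$
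Every term of (3.1) is thus controlled, on each vertical segment, by the trace and the strain.

**• Energy in a column.** *For every $a\in\mathbb R^d$,*
$$\mathcal E(2h)\le C|\epsilon_0|^2h^{d+1}.\tag{3.3}$$

We use the compactness method of Avellaneda & Lin (cf. [6]). We claim that there are $\tau\in(0,\frac14)$ and $R\ge2$, depending only on the moduli, such that
$$\mathcal E(\tau r)\le\tfrac12\tau^d\mathcal E(r)+Rh|\epsilon_0|^2r^d\qquad\text{for }r\ge Rh.\tag{3.4}$$

Fix $\tau$ and suppose that no $R$ works. Translating, and rescaling lengths and amplitudes, we obtain films $\Omega_k$ and coherent states $u_k$ with
$$\mathcal E_k(1)=1,\qquad \mathcal E_k(\tau)>\tfrac12\tau^d,\qquad h_k\to0,\qquad h_k|\epsilon_{0,k}|^2\to0 .$$
In particular, the stresses $\sigma_k$ are bounded in $L^2$ on $Z_1$.

Suppose first that the substrate is elastic. After subtracting rigid motions and passing to a subsequence, $u_k\to u$ weakly in $H^1(S\cap Z_1)$ and strongly in $L^2(S\cap Z_1)$, and the traces are bounded in $L^2$. Test (2.1) with $\phi\in C_c^\infty(Z_1)$. The film contributes $O(h_k^{1/2})$, so
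$$\int_S\mathbb C_s\epsilon(u):\epsilon(\phi)=0.$$
Thus $u$ solves a constant-coefficient elastic system with zero traction on $y=0$. Regularity at a flat boundary gives $|\epsilon(u)|\le C$ in $S\cap Z_{1/2}$.

Let $0\le\theta\le1$ be smooth, equal to $1$ on $Z_\tau$ and to $0$ outside $Z_{2\tau}$. The field equal to $\theta u_k$ in $S$ and to $T_\theta u_k$ in $\Omega_k$ is coherent. By (3.2), the last two terms of (3.1) have $L^2(\Omega_k)$ norm $O(h_k^{1/2})$. Hence (2.1) gives
$$\lim_k\int\theta\,\sigma_k:\epsilon(u_k)=-\int_S\mathbb C_s\epsilon(u):(\nabla\theta\odot u)=\int_S\theta\,\mathbb C_s\epsilon(u):\epsilon(u)\le C\tau^{d+1}.$$
For a rigid substrate, the same test field shows that the limit is zero.

In both cases the integral on the left is at least $c\,\mathcal E_k(\tau)-o(1)$. So $\tau^d\le C\tau^{d+1}$ with $C$ independent of $\tau$, which is false for small $\tau$. This proves (3.4).

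The function $\psi(r)=\mathcal E(r)/r^d$ stays bounded as $r\to\infty$, because the energy, or the energy per cell, is finite. By (3.4),
$$\psi(\tau r)\le\tfrac12\psi(r)+Ch|\epsilon_0|^2\qquad\text{for }r\ge Rh.$$
Iterating from $r=\tau^{-k}Rh$ and letting $k\to\infty$ gives $\psi(Rh)\le Ch|\epsilon_0|^2$, and (3.3) follows.

**• Stress near the interface.** *Let $a$ be arbitrary if $\ell=h$, and let $a\in\omega$ if $\ell<h$. For all sufficiently small $\delta>0$,*
$$\int_{\Omega\cap Z_\ell\cap\{y<\delta\}}|\sigma|^2\le C\delta\,|\epsilon_0|^2\ell^d.\tag{3.5}$$

This is an estimate of Rellich type (cf. [7] for Lipschitz domains). We obtain it by comparing the minimizer with a translate of itself, in the manner of Savaré [8].

Rescale so that $\ell=|\epsilon_0|=1$. Let $0\le\theta\le1$ be smooth, equal to $1$ on $Z_1$, supported in $Z_2$, and independent of $y$ for $y\ge-1$. Put $G=D\cap Z_2$ if $\ell=h$, and $G=S\cap Z_2$ otherwise. In both cases $\nabla\theta=0$ on $D\setminus G$.

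We first note that $\int_G|\epsilon|^2\le C$. If $\ell=h$, this is (3.3). If $\ell<h$, it follows by comparing $u_c$ with the field equal to $\min\{y,1\}\,\epsilon_0(x-a)$ in $\Omega$ and to $0$ in $S$. Korn's inequality in $S\cap Z_2$, the trace theorem and (3.2) then provide a field $u$, differing from $u_c$ by a rigid motion, with
$$\int_G(|\epsilon|^2+u_n^2)\le C.\tag{3.6}$$
For a rigid substrate we take $u=u_c$.

For small $\delta$, the map $\Phi(x,y)=(x,y-\delta\theta(x,y))$ is a diffeomorphism. It sends $D$ into $D$ *because $D$ is a subgraph*, and it sends $G$ into $G$. Pull $u$ back as a one-form, a standard way of keeping the rotation out of the strain:
$$u_\delta=(\nabla\Phi)^{\top}(u\circ\Phi),\qquad \epsilon(u_\delta)=(\nabla\Phi)^\top(\epsilon\circ\Phi)\nabla\Phi-\delta\,(u_n\circ\Phi)\nabla^2\theta .$$
The difference $\epsilon(u_\delta)-\epsilon\circ\Phi$ vanishes outside $G$, and its $L^2$ norm is at most $C\delta$ by (3.6).

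Let $\Lambda=\{-\delta\theta(x,0)<y<0\}$. Up to null sets, $\Phi(\Omega)\subset\Omega\cup\Lambda$ and $\Phi(S)=S\setminus\Lambda$. The Jacobian of $\Phi$ is $1$ in $\Omega$ and $1+O(\delta)$ in $S$. Write $I_2$ for the elastic energy in $Z_2$. Changing variables and using $w\ge0$, we get
$$I_2(u_\delta)-I_2(u)\le\int_\Lambda\big[w(\epsilon-\epsilon_0)-w_s(\epsilon)\big]+C\delta\le C\delta-c\int_\Lambda|\epsilon|^2 .$$
The last step uses the positive definiteness of $w_s-w$.

The field $u_\delta-u$ is coherent and has bounded support. By (2.1), the left side is therefore at least $c\|\epsilon(u_\delta)-\epsilon\|^2_{L^2}$, and so
$$\|\epsilon(u_\delta)-\epsilon\|_{L^2}^2+\int_\Lambda|\epsilon|^2\le C\delta .$$
On $\Omega\cap Z_1\cap\{y<\delta\}$ we have $\epsilon(u_\delta)(x,y)=\epsilon(x,y-\delta)$, with $(x,y-\delta)\in\Lambda$. The triangle inequality now gives (3.5).

## IV. Energy released by interfacial slip

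We now prove (2.3). We use the Korn–Poincaré and trace inequalities for fields of bounded deformation [9]. If $U\subset\mathbb R^d$, $d\le2$, is a bounded connected Lipschitz domain and $\epsilon(g)$ is a finite measure on $U$, then some infinitesimal rigid motion $p$ satisfies
$$\|g-p\|_{L^2(U)}+\|g-p\|_{L^1(\partial U)}\le C_U\,|\epsilon(g)|(U).\tag{4.1}$$
The exponent $2$, which matches (3.5), is the reason for the restriction $d\le2$.

If $\ell=h$, tile $\mathbb R^d$ by cubes $Q$ of side $h$, and let $3Q$ denote the concentric cube of triple side. For a continuous film we may assume that $L/h$ is an integer, after replacing $L$ by a multiple and at most doubling $h$. Sums run over the cubes that meet the island or fill one cell. If $\ell<h$, we use the single set $Q=\omega$.

**• A bound in terms of the slip.** *If $z$ vanishes in $S$, has slip $b$, and is periodic in the case of a continuous film, then*
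$$|P(z)|\le C|\epsilon_0|\,\ell^{d/2}\sum_Q\|b\|_{L^2(Q\cap\omega)}.\tag{4.2}$$

Let $\eta_\delta(y)=\eta(y/\delta)$, where $\eta$ is smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The field $z-T_{\eta_\delta}z$, extended by zero to $S$, is coherent, so $P(z)=P(T_{\eta_\delta}z)$. Since $b\cdot\mathbf j=0$, formulas (3.1) and (3.2) give
$$\|\epsilon(T_{\eta_\delta}z)-\eta_\delta'\,\mathbf j\odot b\|_{L^2(\Omega)}\le C\|\epsilon(z)\|_{L^2(\Omega\cap\{y<\delta\})}\to0 .$$
Therefore
$$|P(z)|\le\limsup_{\delta\to0}\frac C\delta\int_{\Omega\cap\{y<\delta\}}|\sigma||b| .$$
The Cauchy–Schwarz inequality above each $Q$, together with (3.5), yields (4.2).

**• A bound in terms of the incoherency strain.** Let $u$ be any displacement. The reflected field $u(x,-|y|)$ is coherent, so after subtracting it we may assume that $u=0$ in $S$. Subtracting a horizontal rigid motion in $\Omega$ changes neither $P(u)$ nor $\gamma^s$.

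If $\ell<h$, we may thus assume by (4.1) that $\|g\|_{L^2(\omega)}\le C\ell^{1-d/2}\int_\omega|\gamma^s|$. Then (2.3) follows from (4.2).

Now let $\ell=h$. For an island, subtract the rigid motion given by (4.1) and extend $g$ by zero. For either type of film, the measure $\mu=|\epsilon(g)|$ on $\mathbb R^d$ then satisfies
$$\sum_Q\mu(3Q)\le C\int_\omega|\gamma^s|.$$
The constant is unchanged by dilations of $\omega$, because the trace estimate in (4.1) is scale invariant.

Let $\bar g$ be the convolution of $g$ with a radial mollifier of radius $h$. This operation preserves rigid motions, so (4.1) on $3Q$ gives the first of the bounds
$$\|g-\bar g\|_{L^2(Q)}\le Ch^{1-d/2}\mu(3Q),\qquad \sup_Q|\epsilon(\bar g)|\le Ch^{-d}\mu(3Q),$$
and the second is immediate.

Regard $\bar g(x)$ as a displacement of the film that vanishes in $S$. By (3.3), the integral of $|\sigma|$ over the part of the film above $Q$ is at most $C|\epsilon_0|h^{d+1}$. Using this for $\bar g$, and (4.2) for $u-\bar g$, we obtain
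$$|P(u)|\le|P(\bar g)|+|P(u-\bar g)|\le Ch|\epsilon_0|\sum_Q\mu(3Q).$$
This proves Theorem 1(a).

## V. Interfacial grids and loss of coherency

The competitors that defeat $u_c$ are superpositions of the oscillating sequences of [2].

**• Grids.** Let $U$ be the base of an island, a period cell, or a cube in $\omega$. Let $A=\sum_{i=1}^d\alpha_i\,a_i\otimes b_i$, with $\alpha_i\ge0$, unit vectors $a_i$ and orthonormal $b_i$. Choose $s_i>\alpha_i$. Let $\psi_i$ be a $1$-periodic sawtooth with slope $s_i-\alpha_i$ on a fraction $\lambda_i=\alpha_i/s_i$ of the period and slope $-\alpha_i$ elsewhere. Set $z_k=0$ in $S$ and
$$z_k=\min\{1,k\operatorname{dist}(x,\mathbb R^d\setminus U)\}\,(1-ky)_+\sum_i\frac{\psi_i(k\,b_i\cdot x)}{k}\,a_i\quad\text{in }\Omega,$$
repeated periodically for a continuous film.

The gradients $\nabla z_k$ are bounded and vanish for $y>1/k$, so $I(u+z_k)\to I(u)$ for every displacement $u$. At the interface,
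$$\lim_k\frac1{|U|}\int_Uf(A+\nabla z_k^+)\le\sum_i\lambda_if(s_i\,a_i\otimes b_i)+\lambda_1\lambda_2\,f\Big(\sum_is_i\,a_i\otimes b_i\Big).\tag{5.1}$$
The last term accounts for the crossings and is absent if $d=1$.

**• Proof of Theorem 1(b).** Let $v=\epsilon_0x$ in $\Omega$ and $v=0$ in $S$. By (2.1),
$$2I(u_c)=P(u_c)-P(v)=-P(v).$$
Diagonalize $\epsilon_0=\sum_i\varepsilon_i\,b_i\otimes b_i$. Apply (5.1) on the whole base to $u_c+\tau v+z_k$, with $A=\tau\epsilon_0$ and $a_i=\pm b_i$. For fixed $s_i$ and $\tau\to0^+$, this gives
$$\inf J\le J(u_c)-\tau\Big[2I(u_c)-|\omega|\sum_i|\varepsilon_i|\frac{f(s_i\,b_i\otimes b_i)}{s_i}\Big]+O(\tau^2).$$
Since $\sum_i|\varepsilon_i|\le\sqrt d\,|\epsilon_0|$, condition (2.5) lets us choose the $s_i$ so that the bracket is positive.

It remains to bound $I(u_c)$ from below. Suppose that $Q\times(0,\rho)\subset\Omega$, where $Q$ has side $\rho$. On $Q\times(-\rho,\rho)$, the strains of $H^1$ fields form a closed subspace of $L^2$. This subspace contains no nonzero field $\epsilon_0\mathbf 1_{\{y>0\}}$, since the two traces would have tangential strains $\epsilon_0$ and $0$. By homogeneity and scaling, $u_c$ stores at least $c|\epsilon_0|^2\rho^{d+1}$ in this box.

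Every film contains such a cube, so $I(u_c)>0$. Under the covering hypothesis, summation gives $I(u_c)\ge c\alpha^2\ell|\epsilon_0|^2|\omega|$, which completes the proof.

## VI. Finite strains and nonconvex bulk energies

We show that vertical translation also gives a critical thickness without convexity. Let the substrate be rigid, and let the film have a continuous energy density $W(\nabla u)\ge0$ with
$$c|F|^2-C\le W(F)\le C(1+|F|^2).$$
This includes the squared distance of the deformation gradient from any finite union of frame-indifferent wells. For a continuous film, assume $L\ge3h$.

**• Theorem 2.** *For every displacement $u\in H^1(\Omega)$ with slip in $H^1(\omega)$,*
$$\inf_{v\in H^1(\Omega)\ \rm coherent}\int_\Omega W(\nabla v)\le\int_\Omega W(\nabla u)+Kh\int_\omega(|\gamma|+|\gamma|^2).\tag{6.1}$$
*Hence, if $f(\gamma)\ge m'(|\gamma|+|\gamma|^2)$ and $h<m'/K$, the infimum of the total energy equals the coherent infimum, and $\gamma\to0$ in $L^2$ along every minimizing sequence.*

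**• Reductions.** Replacing $W$ by its quasiconvex envelope preserves the growth bounds and the infimum for a prescribed trace. The envelope defines a weakly lower semicontinuous functional and satisfies
$$|W(F)-W(F')|\le C(1+|F|+|F'|)\,|F-F'|\tag{6.2}$$
(see [10] for these facts). Poincaré's inequality on vertical segments gives coercivity. We may therefore assume (6.2), and that $u$ minimizes the bulk energy among fields with trace $g$.

Rescale so that $h=1$, and use unit cubes as in Section IV, without changing the period cell. For an island, subtract the mean of $g$ from $u$ and extend $g$ to $\mathbb R^d$ by Stein's operator. This increases the $L^1$ and $L^2$ norms of $\gamma$ by at most a factor that can be taken independent of the scale of $\omega$.

**• Energy in a column.** Let $e(r)$ be the integral of $|\nabla u|^2$ over $\Omega\cap\{|x-a|<r\}$, with distances measured on the torus for a continuous film. Compare $u$ with $u-\theta(u-g)$, where $\theta(x)$ cuts off between radii $r$ and $r+1$. The vertical Poincaré inequality gives
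$$e(r)\le C\,[e(r+1)-e(r)]+C\int_{|x-a|<r+1}(1+|\gamma|^2).$$
Add $Ce(r)$ to both sides and iterate (Widman's hole-filling device). For some $q<1$, this yields $e(3)\le C+C\int q^{|x-a|}|\gamma|^2$. Taking for $a$ the centres of the cubes, we find numbers $B_Q\ge0$ such that
$$E_Q:=\int_{\Omega\cap\{x\in3Q\}}(1+|\nabla u|^2)\le C(1+B_Q),\qquad\sum_QB_Q\le C\int_\omega|\gamma|^2.\tag{6.3}$$

**• A coherent competitor.** Mollify $g$ at unit scale to get $\bar g$, and put
$$b=g-\bar g,\qquad a_Q=\int_{3Q}|\gamma|,\qquad s_Q=\min\{1,a_Q\}.$$
By the Sobolev–Poincaré inequality, $\|b\|_{L^2(Q)}+\sup_Q|\nabla\bar g|\le Ca_Q$.

Let $\delta(x)=\tau+\sum_Qs_Q\zeta_Q(x)$, where $0<\tau<1$ and $\zeta_Q$ is a standard cutoff equal to $1$ on $Q$ and supported in $3Q$. Then $\delta+|\nabla\delta|\le C$. Define in $\Omega$
$$v(x,y)=\begin{cases}y\,b(x)/\delta(x),&y\le\delta(x),\\ u(x,y-\delta(x))-\bar g(x),&y>\delta(x).\end{cases}$$
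This field is coherent, and it is periodic for a continuous film.

Since $\delta\ge s_Q$ on $Q$, the energy of $v$ in the layer $y<\delta$ is at most
$$C\int_\omega\Big[\delta\,(1+|\nabla b|^2)+\frac{|b|^2}{\delta}\Big]\le C\tau|\omega|+C\int_\omega|\gamma|^2+C\sum_Q(a_Q+a_Q^2).$$
Above the layer, a change of variables, the sign of $W$ and (6.2) bound the energy by
$$\int_\Omega W(\nabla u-\partial_yu\otimes\nabla\delta-\nabla\bar g)\le\int_\Omega W(\nabla u)+C\sum_Q\big(s_QE_Q+a_QE_Q^{1/2}+a_Q^2\big).$$
By (6.3), each term of the last sum is at most $C(a_Q+a_Q^2+B_Q)$. Finally, $\sum a_Q\le C\int_\omega|\gamma|$ and $\sum a_Q^2\le C\int_\omega|\gamma|^2$. Letting $\tau\to0$ proves (6.1).

## VII. Discussion

We return to linear elasticity and examine particular energies and geometries.

**• Plane strain: the exact threshold.** Let $d=1$ and $N(x)=\int_0^{H(x)}\sigma_{11}\,dy$. *For every $f$ and every profile, $u_c$ minimizes $J$ if and only if $\|N\|_{L^\infty}\le m$.*

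Indeed, $P(u)=\int N\gamma$ when $u$ is horizontal, independent of $y$ in $\Omega$, and zero in $S$. By (2.3), $N$ is bounded and this identity extends to all displacements. Sufficiency then follows from (2.2).

Conversely, if $\|N\|_{L^\infty}>m$, there are $s,\beta>0$ such that $s|N|>f(s)+\beta$ on a set of positive measure. Take $\gamma=-s\operatorname{sign}N$ on a subset of measure $\tau$, and $\gamma=0$ elsewhere. Since $W^{1,4/3}\subset H^{1/2}$, this slip extends into the film with quadratic energy $O(\tau^{3/2})$. Adding the extension to $u_c$ lowers $J$ by at least $\beta\tau-O(\tau^{3/2})$.

For a flat isotropic film, $|N|=Eh|\epsilon_0|/(1-\nu^2)$, with $E$ Young's modulus and $\nu$ Poisson's ratio. This recovers the critical thickness of [2].

**• $f$ concave: dislocations.** Let $f=\varphi(|\gamma|_*)$, with $\varphi$ strictly concave on $[0,\infty)$, so that $m=\lim_{s\to\infty}\varphi(s)/s$. *For every shape, once coherency is lost, $J$ has no minimizer and every minimizing sequence concentrates.*

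Given $u$, approximate $\gamma$ in $L^1$ by a step function on cubes. In each cube apply (5.1) to the singular value decomposition, with $s_i=s\to\infty$. Since $f$ is subadditive, this gives
$$\inf J\le I(u)+m\int_\omega|\gamma|_*.$$
Along a minimizing sequence, therefore, $\int(f(\gamma_k)-m|\gamma_k|_*)\to0$. The function $\varphi(s)-ms$ is positive and nondecreasing for $s>0$, so $\gamma_k\to0$ in measure.

If $\inf J<J(u_c)$, then (2.4) keeps $\int|\gamma_k|$ away from zero. The incoherency strain thus concentrates on sets of vanishing measure, which is the signature of dislocations in [2]. In particular, no constant sequence is minimizing.

**• Overhangs: no critical thickness.** Let $d=2$, $f=m|\gamma|$ and $\epsilon_0=\varepsilon\,\mathbf i\otimes\mathbf i$, with $\mathbf i$ along $x_1$, and let the substrate be rigid. *For every $\varepsilon>0$ there is a periodic film with overhangs, of height at most $2$ and covering the substrate, whose coherent state is not a minimizer.*

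In a large period cell, take a flat layer of thickness $t<r\ll1$, together with a bar $B$ on two feet:
$$B=(0,1/r)\times(0,1)\times(r,1+r),\qquad F_0=(0,r)^2\times(0,2r),\qquad F_1=F_0+(1/r-r)\mathbf i .$$
For coherent $u$, put $v=u-\varepsilon x_1\mathbf i$ and $X=\|\epsilon(v)\|_{L^2(B\cup F_0\cup F_1)}$. By Korn's inequality in the clamped feet, the means of $u$ over the two cubes $F_i\cap B$ are $O(r^{-1/2}X+\varepsilon r)$.

The means of $v_1$ over these cubes differ by $O(r^{-1/2}X)$. To see this, approximate $v$ by rigid motions on a chain of $O(1/r)$ overlapping unit cubes in $B$. The first component of a rigid motion is independent of $x_1$, so the Cauchy–Schwarz inequality bounds the sum of the increments by $Cr^{-1/2}X$. The embedding $H^1\subset L^6$ gives the same bound for the errors at the two ends.

The means of $\varepsilon x_1$ differ by $\varepsilon(1/r-r)$. Hence the coherent energy is at least $cX^2\ge c\varepsilon^2/r$, uniformly in $t$.

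Now take $u=\varepsilon x_1\mathbf i$ in the bar and the feet, and cut it off in the flat layer within distance $r$ of the feet. Its interfacial energy is at most $Cm\varepsilon$, and its bulk energy tends to zero with $t$. For small $r$, and then small $t$, it has lower energy than every coherent field.

**• Scope.** Because $K$ is independent of the profile, Theorem 1 also applies when the profile is chosen to minimize $J$ plus a surface energy among continuous films of height at most $h$. For $Kh|\epsilon_0|<m$, coherency is then a consequence of minimization and need not be assumed.

In three dimensions the threshold is located only up to a constant factor, and $K$ is not computed. The proofs do not cover substrates for which $w_s-w$ fails to be positive definite, small films with degenerate energies $m=0<M$, or finite strains combined with interfacial energies of subquadratic growth.
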